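# The Wulff construction down to the correlation length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerf and Messikh proved that a round Wulff droplet appears in the planar Ising model in a box of side $n$ when $n(T_c-T)^{20}\to\infty$, under a side condition, and conjectured that the exponent 20 can be replaced by 1. We prove that the droplet appears if and only if $n(T_c-T)\to\infty$. The large deviation principle behind this result holds for coloured random-cluster models with $1\le q\le4$ in every box much larger than the correlation length. In the same regime we find the exact size of the smallest magnetization deficit that condenses into a droplet.

## 1. Results

### 1.1 The problem and previous work

Let $Q=[-\frac12,\frac12]^2$ and $V=nQ\cap\mathbb Z^2$. Consider the Ising model on $V$ at inverse temperature $\beta>\beta_c$ with plus boundary conditions. Let $\theta$ be the spontaneous magnetization and set
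$$\mu_n=\frac1{\theta n^2}\sum_{x\in V}\sigma_x\,\delta_{x/n}.\tag{1}$$
Fix $0<\delta<\pi/2$. For a signed measure $\mu$ on $Q$, let $\mathsf w_\mu$ have density $-1$ on the disc of area $\delta/2$ centred at $-\delta^{-1}\int x\,d\mu$, and density $+1$ on the rest of $Q$. (This normalization of the disc matches a deficit $\delta$.) We say that *the round droplet appears* if, for all $f\in C(Q)$ and $\varepsilon>0$,
$$\mathbb P\big(|\mu_n(f)-\mathsf w_{\mu_n}(f)|\ge\varepsilon\ \big|\ \mu_n(Q)\le1-\delta\big)\longrightarrow0.\tag{2}$$

At fixed temperature the Wulff construction is classical [ACC, DKS, IS, Bo, CP]. For the Ising model at fixed temperature, Biskup, Chayes and Kotecký [BCK] also found the exact deficit at which a droplet first forms.

In the joint limit $n\to\infty$, $\beta\downarrow\beta_c$, the best result we know of is that of Cerf and Messikh [CM]. They proved (2), and a large deviation principle (LDP), when $n(\beta-\beta_c)^{20}\to\infty$ and $\log n/|\log(\beta-\beta_c)|$ stays bounded. They defined $\nu_{\mathcal W}$ as the infimum of the exponents that can replace 20, and conjectured that $\nu_{\mathcal W}=1$. Since then, crossing estimates [DST, DM] and Ornstein–Zernike asymptotics for the two-point function [DAM] have been obtained uniformly near criticality. Those works do not treat phase coexistence.

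**Theorem 1.** *Let $n\to\infty$ and $\beta\downarrow\beta_c$.*

*(a) Suppose $n(\beta-\beta_c)\to\infty$. Then $\mu_n$ satisfies an LDP in the weak topology with speed $n(\beta-\beta_c)$. The good rate function equals $4\,\mathrm{Per}(A)$ at the measure with density $1_Q-2\cdot1_A$, $A\subset Q$, and $+\infty$ at all other measures. The probability in (2) is eventually at most $e^{-cn(\beta-\beta_c)}$, where $c=c(f,\varepsilon,\delta)>0$.*

*(b) If $n(\beta-\beta_c)$ stays bounded, then (2) fails for $f=1$.*

*Thus the round droplet appears if and only if $n(\beta-\beta_c)\to\infty$. In particular $\nu_{\mathcal W}=1$.*

### 1.2 Random-cluster and Potts models

Fix $q\in[1,4]$ and $p_0\in(p_c(q),1)$, and let $p\in(p_c,p_0]$. Let $\phi$ be the infinite-volume random-cluster (FK) measure, let $\theta=\phi(0\leftrightarrow\infty)$, and let $\psi$ be the law of the dual configuration. For a dual vertex $o$, the surface tension
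$$\tau(x)=-\lim_{k\to\infty} k^{-1}\log\psi(o\leftrightarrow o+kx),\qquad x\in\mathbb Z^2,$$
extends to a norm with the symmetries of the lattice. Put
$$L=\lceil1/\tau(e_1)\rceil,\qquad N=n/L.$$
Distances, diameters and $|x|$ refer to the sup norm. By symmetry and convexity,
$$|x|/L\le\tau(x)\le C|x|/L.$$
So the norms $L\tau$ form a precompact family. **All limits are taken along a sequence $(n,p)$ with $N\to\infty$**, except in Section 6. The parameter $p$ may or may not tend to $p_c$.

Let $\omega$ have the wired FK law on $V$, and declare all other edges of $\mathbb Z^2$ open. Fix $s_0\in\mathbb R^d$ and a finitely supported probability measure $\varrho$ on $\mathbb R^d$ with mean zero. Put $S=\operatorname{supp}\varrho\cup\{s_0\}$. Give the infinite cluster the colour $s_0$, and give the finite clusters independent colours of law $\varrho$. Let $\sigma_x$ be the colour of $x$, let $\mathbb P$ be the joint law, and define $\mu_n$ by (1). By the Edwards–Sokal coupling, this includes the Ising model and the 3- and 4-state Potts models, with $S$ the vertex set of a regular simplex.

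Suppose $L\tau\to\hat\tau$. For $u\in BV_{\rm loc}(\mathbb R^2;S)$ with jump set $J_u$ and normal $\mathbf n_u$, put
$$I(u)=\int_{J_u}\hat\tau(\mathbf n_u)\,d\mathcal H^1 .$$

**Theorem 2.** *Suppose $N\to\infty$, $L\tau\to\hat\tau$ and $\varrho(s_0)>0$. Then $\mu_n$ satisfies an LDP in the weak topology with speed $N$. The good rate function equals $I(u)$ at $u\,dx$, where $u\in BV(Q;S)$ is extended by $s_0$ outside $Q$, and $+\infty$ at all other measures.*

### 1.3 The condensation threshold

Now take $d=1$, $s_0=1$, $\kappa\in[0,1]$ and $\varrho=(\kappa\delta_1+\delta_{-\kappa})/(1+\kappa)$. For $q\in\{2,3,4\}$ and $\kappa=1/(q-1)$, the variable $\sigma_x$ is the Ising or Potts magnetization. For $\kappa=0$ and any $q\in[1,4]$, including Bernoulli percolation, it is the indicator of the boundary cluster.

Let $\chi=\sum_x\operatorname{Cov}(\sigma_0,\sigma_x)$, computed in infinite volume. Let $W$ be the Wulff shape $\{y:y\cdot x\le\tau(x)\ \forall x\}$ dilated to unit area, and let $w$ be its $\tau$-perimeter. For $v=v_n>0$ put
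$$\mathcal D=\Big\{\sum_{x\in V}\sigma_x\le\theta|V|-(1+\kappa)\theta v\Big\},\qquad \Delta_n=\frac{(1+\kappa)^2\theta^2v^{3/2}}{2\chi w n^2}.$$
For $\Delta\in(0,\infty]$ let $\Phi(\lambda)=\sqrt\lambda+\Delta(1-\lambda)^2$ on $[0,1]$, with $\infty\cdot0=0$. Let $\Delta_c=\frac12(\frac32)^{3/2}$. For $\Delta\ne\Delta_c$, the function $\Phi$ has a unique minimizer $\lambda_\Delta$ [BCK]. It is $0$ if $\Delta<\Delta_c$, exceeds $2/3$ if $\Delta>\Delta_c$, and is $1$ if $\Delta=\infty$.

**Theorem 3.** *Suppose $N\to\infty$, $\Delta_n\to\Delta\in(0,\infty]$, and $\sqrt v\,W\subset(1-\varepsilon_0)nQ$ for a fixed $\varepsilon_0>0$. Then*
$$\log\mathbb P(\mathcal D)=-(1+o(1))\,w\sqrt v\,\min\Phi .$$
*If $\Delta\ne\Delta_c$, there is a random point $z$ with the following property. Let $f\in C_c(\mathbb R^2)$, $\varepsilon>0$ and $f_y(x)=f((x-y)/\sqrt v)$. Then for some $c>0$, with conditional probability given $\mathcal D$ eventually at least $1-e^{-c\sqrt v/L}$,*
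$$\sup_{y\in\sqrt v\,\mathbb Z^2}\Big|\sum_{x\in V}(\sigma_x-\theta)f_y(x)+(1+\kappa)\theta\int_{z+\sqrt{\lambda_\Delta v}\,W}f_y\Big|\le\varepsilon\theta v.$$

So there is no droplet at scale $\sqrt v$ below $\Delta_c$, and there is a single Wulff droplet above it. The threshold is at $v\asymp n^{4/3}L^{2/3}$. For the Ising model at fixed temperature this is the result of [BCK], who prove finer statements in that case. What is new here is the uniformity up to $p_c$ and the range of models. We do not claim that $W$ becomes round when $q\neq2$; see [MM] for that conjecture.

### 1.4 Method

We measure lengths in units of $L$ and densities in units of $\theta$. All auxiliary scales are $L$ times a power of $\log N$, so no error term involves $L$ itself. This is why $N$ may diverge arbitrarily slowly. Interfaces are controlled by a tree skeleton adapted from [CIV], combined with slicing. The bulk is controlled by moment bounds in the style of [BCKS]. Standard facts on FK measures [Gr] and on $BV$ functions [AFP] are used freely.

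## 2. Crossing estimates

Write $\Lambda_r(x)=x+[-r,r]^2$ and $\Lambda_r=\Lambda_r(0)$. Superscripts $0$ and $1$ denote free and wired boundary conditions. Constants $c,C$ do not depend on $n$ or $p$, and $\eta(r)$ denotes any bound of the form $Ce^{-cr/L}$. We use the following known result.

**(RSW)** *For each $a\ge1$ there is $c>0$ such that the following holds for $p\in[p_c,p_0]$ and $r\ge2$. Take a rectangle with sides in $[r,ar]$, and an FK measure with any boundary condition on a subgraph containing its $(1+r/a)$-neighbourhood. The rectangle is crossed in a given direction by an open path with probability at least $c$. If $p=p_c$ or $r\le aL$, the same holds for dual-open paths.*

At $p_c$ this is [DST], and the primal statement follows by monotonicity. The dual statement is [DM, Theorems 1.3 and 2.1] applied to $\psi$, with the usual FKG gluing.

Under $\mathbb P$ the dual configuration has a free measure. It is therefore dominated by $\psi$, and it dominates $\psi^0_G$ on each subgraph $G$ of the dual of $V$.

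**Lemma 1.** *Let $r\ge100$ and $M\ge1$, and let $A\subset\mathbb R^2$ have diameter at most $Mr$. Let $G$ be induced by the dual vertices within distance $r$ of $A$. If $E$ is increasing in the dual configuration and depends only on dual edges meeting $A$, then*
$$\psi^1_G(E)\le e^{CM^2}\psi^0_G(E).$$

*Proof.* Cover $\{z:\operatorname{dist}(z,A)=r/2\}$ by $CM^2$ boxes $\Lambda_{r/20}(z_i)$ centred on that set. Condition on the edges meeting $A$. By RSW and FKG, with probability at least $e^{-CM^2}$ no dual-open path crosses any of the annuli $\Lambda_{r/10}(z_i)\setminus\Lambda_{r/20}(z_i)$. In that case the set $\mathcal C$ of dual vertices connected to $\partial G$ contains no endpoint of an edge meeting $A$. Given such a $\mathcal C$, the law on $G\setminus\mathcal C$ is free, and so is dominated by $\psi_G^0$. Hence $e^{-CM^2}\psi_G^1(E)\le\psi^0_G(E)$. ∎

Let $O(x)$ be the event that a dual-open circuit in $\Lambda_{2L}(x)$ surrounds $\Lambda_L(x)$. By RSW, $\psi(O(x))\ge c$. For $x,y\in L\mathbb Z^2$ with $|x-y|\ge4L$, and $R\le\infty$, put
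$$E_R(x,y)=O(x)\cap O(y)\cap\{\text{a dual-open path in }\Lambda_R(x)\text{ joins }\Lambda_L(x)\text{ to }\Lambda_L(y)\}.$$
The path meets every circuit realizing $O(x)$ or $O(y)$, so these events can be concatenated. Concatenating $k$ translates, using FKG and letting $k\to\infty$ gives
$$\psi(E_R(0,y))\le e^{-\tau(y)}.\tag3$$
By FKG again, $\psi(\Lambda_L(x)\leftrightarrow\Lambda_L(y))\le Ce^{-|x-y|/L}$. Summing over pairs of boxes,
$$\psi(\text{some dual-open path has diameter }t\ge r\text{ and meets }\Lambda_{2t})\le\eta(r).\tag4$$

For integers $r\ge0$ let $\pi(r)=\phi^1_{\Lambda_r}(0\leftrightarrow\partial\Lambda_r)$. This is nonincreasing in $r$ and at least $\theta$.

**Lemma 2.**

*(a) For $0\le r\le R$ and $R\geq1$, we have $\pi(r)\le C(R/(r+1))^{1/2}\pi(R)$.*

*(b) For $r\ge L$, we have $\pi(r)\le\theta(1+\eta(r))$. For all $r$,*
$$\pi(r)\le C\theta g(r),\qquad g(r):=\max\{1,L/(r+1)\}^{1/2}.$$

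*(c) Let $r\ge CL$ and let $E$ be an increasing event depending on $\Lambda_r$. Under any boundary condition on $\Lambda_{3r}$, its probability is $(1+O(\eta(r)))\phi(E)$.*

*Proof.* Let $\mathrm{Circ}_r$ be the event that an open circuit in $\Lambda_{2r}$ surrounds $\Lambda_r$. Given the outermost such circuit and its exterior, the law inside is wired and dominates $\phi^1_{\Lambda_{2r}}$. With FKG this gives, for $2r\le R\le\infty$,
$$\phi(0\leftrightarrow\partial\Lambda_R)\ge\pi(2r)\,\phi(\mathrm{Circ}_r)\,\phi(\Lambda_r\leftrightarrow\partial\Lambda_R).\tag5$$

For (a), it is thus enough to have the standard bound $\phi_{p_c}(\Lambda_r\leftrightarrow\partial\Lambda_R)\ge c(r/R)^{1/2}$. We recall its proof. At $p_c$, with probability at least $c$, an open cluster and a dual-open cluster of diameter at least $10R$ both meet $[0,10R]\times\{0\}$. An interface loop separating them surrounds one of them and meets this segment. Hence one of $CR/r$ boxes of radius $r$ along the segment has both an open and a dual-open arm to distance $2R$. FKG, self-duality and finite energy give $c\le C(R/r)\phi_{p_c}(\Lambda_r\leftrightarrow\partial\Lambda_R)^2$.

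For (b) with $r\ge CL$, take $R=\infty$ in (5) and use (4). The remaining cases follow from (a).

For (c), Lemma 1 and (4) show that $\mathrm{Circ}_r$ has probability at least $1-\eta(r)$ under any boundary condition on $\Lambda_{3r}$. So the probability of $E$ lies between $(1-\eta(r))\phi^1_{\Lambda_{2r}}(E)$ and $\phi^1_{\Lambda_{2r}}(E)$. The same is true of $\phi(E)$. ∎

## 3. Interfaces

Passing to a subsequence, we assume $L\tau\to\hat\tau$. We work at a scale $\ell$, which is $n$ in Theorem 2 and $\sqrt v$ in Theorem 3. We assume that
$$H:=\ell/L\quad\text{satisfies}\quad cN^{2/3}\le H\le N.\tag6$$
For Theorem 3 this is checked in Section 7. Set
$$K=(\log N)^2,\qquad K'=K+K^{3/4},\qquad D=L\lceil(\log N)^3\rceil .$$

### 3.1 A finite-scale surface tension

Let $Y=\{y\in L\mathbb Z^2:4L\le|y|\le D\}$, and put $h(y)=-\log\psi(E_{2D}(0,y))$ for $y\in Y$. Define a norm by
$$\|x\|=\min\Big\{\sum_{y\in Y}t_yh(y):\ t_y\ge0,\ \sum_y t_yy=x\Big\}.$$
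RSW bounds $h$ at the vectors $\pm4Le_i$ and $\pm5Le_i$. Together with (3), this gives $\tau(x)\le\|x\|\le C|x|/L$. Let $U(x,t)\subset\Lambda_{tL}(x)$ be the open $\|\cdot\|$-ball of radius $t$.

A *dual curve* is a continuous curve in the union of the dual-open edges. Call $(x_1,\dots,x_m)$ *admissible* if, for each $i$, some dual curve starts at $x_i$, reaches $\partial U(x_i,K)$, and avoids $\bigcup_{j<i}U(x_j,K')$. For $\mathbf z\in(L\mathbb Z^2)^m$, let $\mathrm{Adm}(\mathbf z)$ be the event that there is an admissible sequence with $x_i\in\Lambda_L(z_i)$ for all $i$. This event is increasing in the dual configuration and depends only on $\bigcup_i\Lambda_D(z_i)$.

**Lemma 3.** *We have $\psi(\mathrm{Adm}(\mathbf z))\le(N^Ce^{-K})^m$. Moreover $\|x\|=(1+o(1))\tau(x)$, uniformly in $x$.*

*Proof.* Let $C_1$ bound $\|\cdot\|$ on $\Lambda_L$. Stop the $i$th curve when it first reaches $\partial U(x_i,K)$. It then lies in
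$$A_i=\overline U(z_i,K+C_1)\setminus\bigcup_{j<i}U(z_j,K'-C_1).$$
It joins $\Lambda_L(z_i)$ to $\Lambda_L(z_i+y)$ for some $y\in L\mathbb Z^2$ with $|\,\|y\|-K|\le2C_1$. Let $E_i$ be the event that $A_i$ contains such a curve. There are at most $CK^2$ possible $y$, all in $Y$, and $h(y)\ge\|y\|$. Adding the two circuits by FKG gives $\psi(E_i)\le CK^2e^{-K}$.

The sets $A_i$ have diameter at most $CKL$ and mutual distances at least $cK^{3/4}L$. So Lemma 1 applies on disjoint neighbourhoods $G_i$ with $M=CK^{1/4}$, and
$$\psi\Big(\bigcap_iE_i\Big)\le\prod_i\psi^1_{G_i}(E_i)\le\prod_i e^{C\sqrt K}\psi(E_i).$$
Since $e^{\sqrt K}=N$, the first claim follows.

Next take a dual path from $o$ to $o+x$. Put $x_1=o$, and let $x_{i+1}$ be the last point of the path in $\overline U(x_i,K')$. The first $m=\lfloor\|x\|/K'\rfloor$ points are admissible. Given $z_i$, there are at most $CK^2$ choices for $z_{i+1}$. Thus $\psi(o\leftrightarrow o+x)\le(N^Ce^{-K})^m$. Letting $x\to\infty$ along a ray gives $\tau\ge\frac{K-C\log N}{K'}\|\cdot\|$. ∎

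### 3.2 The skeleton

Let $\Gamma\subset\Lambda_{n/2+1}$ be the union of the dual clusters of $\omega$ of diameter at least $D$, viewed as a closed subset of the plane. We build a forest recursively, making choices by any fixed rule. Given $x_1,\dots,x_{i-1}$, put $\Omega=\bigcup_{j<i}U(x_j,K')$.

1. If a curve in $\Gamma\setminus\Omega$ joins some $x\in\partial\Omega$ to $\partial U(x,K)$, set $x_i=x$. Link it to an earlier point at $\|\cdot\|$-distance $K'$.
2. Otherwise, if a component of $\Gamma$ misses $\overline\Omega$, let $x_i$ be a point of that component. It is the root of a new tree.
3. Otherwise stop.

The sequence is admissible. Its points are $K'$-separated, so it has finite length $m$. Define the *energy* $\mathcal E=mK$. Each $z_i$ has at most $CN^2$ possible positions, so Lemma 3 gives, for fixed $\alpha\ge0$,
$$\mathbb P(\mathcal E\ge\alpha H)\le e^{-\alpha H+o(H)}.\tag7$$

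**Lemma 4.** *The balls $U(x_i,3K)$ cover $\Gamma$. They can be grouped into sets $P_1,P_2,\dots$ of diameter at most $CD$ such that*
$$\sum_j\operatorname{diam}_\tau P_j\le(1+o(1))\,\mathcal E.$$

*Proof.* Suppose that rule 1 does not apply, and that a component $\gamma$ of $\Gamma$ meets $\overline\Omega$. From any $y\in\gamma\setminus\overline\Omega$, follow a curve in $\gamma$ until it first hits $\overline\Omega$, at a point $x$. Then $\|x-y\|<K$. So $\gamma$ is covered by the balls $U(x_j,3K)$ for which $\overline U(x_j,K')$ meets $\gamma$. This proves the first claim.

After a root is chosen, no later point is linked to a point preceding that root: such a point would already have been eligible under rule 1. Hence the component containing the root is covered by the balls of the root's own tree. That component has diameter at least $D$, and each ball has diameter at most $6KL$. So every tree has at least $k=\lfloor\frac16\log N\rfloor$ vertices.

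In each tree choose a maximal family of disjoint subtrees with $k$ vertices. Each remaining component has fewer than $k$ vertices; attach it to an adjacent chosen subtree. Each resulting subtree has $m_j\ge k$ vertices and graph diameter at most $3k$. Let $P_j$ be the union of its balls. Then $\operatorname{diam}P_j\le CD$ and
$$\operatorname{diam}_\tau P_j\le m_jK'+6K=(1+o(1))m_jK.\qquad∎$$

### 3.3 The phase function

Call a primal cluster *large* if its diameter is at least $D$. Two distinct large clusters are separated by a dual circuit surrounding one of them, and this circuit lies in $\Gamma$. So each component of $\mathbb R^2\setminus\Gamma$ contains at most one large cluster. Define $u:\mathbb R^2\to S$ on each component as the colour of that cluster. Put $u=s_0$ on $\Gamma$ and on components with no large cluster. Note that $u=s_0$ on the unbounded component.

A *block* is a square $z+[0,D)^2$ with $z\in D\mathbb Z^2$. It is *bad* if its closure meets $\Gamma$, and *good* otherwise. By duality, each good block is crossed by a large cluster. Fix $a<\infty$. On $\{\mathcal E\le aH\}$, Lemma 4 has three consequences.

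- **(G1)** There are at most $4m=O(H/K)$ bad blocks. Their total area is $o(\ell^2)$.
- **(G2)** The good blocks form at most $Cm+1=o(H)$ connected groups, and $u$ is constant on each group. The set of bad blocks and the values of $u$ on the good blocks can therefore be specified in at most $(CN^2)^{Cm+1}=e^{o(H)}$ ways.
- **(G3)** We have $|\{u\ne s_0\}|\le(6a\ell)^2$. Indeed, $u=s_0$ on every horizontal or vertical line missing $\Gamma$, and both coordinate projections of $\Gamma$ have length at most $6mKL$.

The next lemma is deterministic.

**Lemma 5.** *Take a sequence of configurations with $\limsup\mathcal E/H\le a$. For any points $y=y_n$, the functions $u(y+\ell\,\cdot)$ are precompact in $L^1_{\rm loc}$, with limits in $BV_{\rm loc}(\mathbb R^2;S)$. If $y^1,\dots,y^k$ have mutual distances $\gg\ell$ and $u(y^i+\ell\,\cdot)\to u^i$, then $\sum_iI(u^i)\le a$.*

*Proof.* Replace $u$ by $s_0$ on $\bigcup_i U(x_i,3K)$. This changes $u$ on an area $o(\ell^2)$, and the new function has a jump set of length at most $CmKL\le C\ell$. Compactness in $BV$ gives the first claim.

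Let $e\ne0$ satisfy $e\cdot x\le\hat\tau(x)$ for all $x$. By lattice symmetry, its rotation $e^\perp$ by $\pi/2$ has the same property. For a bounded open set $G$, the slicing theorem [AFP, §3.11] gives
$$\int_{J_{u^i}\cap G}|e\cdot\mathbf n_{u^i}|\,d\mathcal H^1=\int_{\mathbb R}\#\{\text{jumps of }u^i\text{ in }G\text{ along the line }x\cdot e^\perp=t\}\,dt.\tag8$$
Along a subsequence, $u(y^i+\ell\,\cdot)\to u^i$ in $L^1_{\rm loc}$ on almost every such line. On such a line, any interval around a jump of $u^i$ eventually meets one of the sets $\hat P_j=(P_j-y^i)/\ell$, because $u$ is locally constant off $\Gamma$. These sets have diameter $o(1)$, so distinct jumps use distinct sets, all contained in $G$.

The lines meeting $\hat P_j$ correspond to a set of $t$ of measure at most
$$\operatorname{diam}_{\hat\tau}\hat P_j=(1+o(1))H^{-1}\operatorname{diam}_\tau P_j .$$
By Fatou's lemma, (8) is at most $\liminf H^{-1}\sum_{j:\hat P_j\subset G}\operatorname{diam}_\tau P_j$.

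Now sum over $i$ and over finitely many disjoint sets $G$, each with its own $e$. No $P_j$ is counted twice, so the total is at most $a$ by Lemma 4. Since $\hat\tau(\mathbf n)=\sup_e|e\cdot\mathbf n|$, the supremum of these totals is $\sum_iI(u^i)$, by regularity of the measures $\mathcal H^1|_{J_{u^i}}$. ∎

### 3.4 Creating interfaces

**Lemma 6.** *Let $\mathcal G$ be a fixed finite planar graph with straight edges and total $\hat\tau$-length $\alpha$. Suppose $\ell\mathcal G\subset(1-\varepsilon)nQ$ for a fixed $\varepsilon>0$. There is an event $E$, depending only on edges within distance $CD$ of $\ell\mathcal G$, with the following properties.*

*(a) $\mathbb P(E)\ge e^{-\alpha H+o(H)}$.*

*(b) Prescribe a colour in $\operatorname{supp}\varrho$ for each bounded face of $\ell\mathcal G$. Let $\omega\in E$ have $\mathcal E\le aH$. With probability at least $e^{-o(H)}$ over the colours of the large clusters, $u$ takes the prescribed values outside an area $o(\ell^2)$. If $\varrho(s_0)>0$, we may also prescribe $s_0$ on the unbounded face.*

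*Proof.* Round the vertices of $\ell\mathcal G$ to $L\mathbb Z^2$, and let $x$ be the vector of a rounded edge. The linear program defining $\|x\|$ has two equality constraints. So it has an optimal solution of the form $x=ty+t'y'$, with $\|x\|=th(y)+t'h(y')$.

Interleave $\lfloor t\rfloor$ steps $y$ and $\lfloor t'\rfloor$ steps $y'$ so as to stay within $CD$ of the edge. Finish with $O(D/L)=o(H)$ steps of the form $\pm4Le_i$ or $\pm5Le_i$. Let $E$ be the intersection of the events $E_{2D}$ over all steps of all edges. FKG and Lemma 3 give $\psi(E)\ge e^{-\alpha H+o(H)}$. One application of Lemma 1, with $r=\varepsilon\ell/4$, gives $\mathbb P(E)\ge\psi^0_G(E)\ge c\,\psi(E)$. This proves (a).

On $E$, each cycle of $\ell\mathcal G$ is homotopic, within its $CD$-neighbourhood, to a closed dual curve. Distinct faces are separated by a cycle. Comparing winding numbers, no open path joins points of different faces that are farther than $CD$ from $\ell\mathcal G$.

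Consider the good blocks at distance more than $CD$ from $\ell\mathcal G$. By (G2), they are crossed by $o(H)$ large clusters in all. Each of these clusters is associated with a single face, and the infinite cluster is associated with the unbounded face. Giving the finite ones their prescribed colours costs $e^{-o(H)}$. The other blocks have total area $o(\ell^2)$. ∎

## 4. The bulk

Call events *negligible* if their probability is eventually at most $e^{-aH}$, for every $a$. This is always meant uniformly in the deterministic data involved, so a union of $e^{o(H)}$ negligible events is negligible. Write $X\approx X'$ if $\{|X-X'|>\varepsilon\theta\ell^2\}$ is negligible for every $\varepsilon>0$.

Let $\iota_x$ be the indicator that the cluster of $x$ is large, and put
$$\zeta_x=\iota_x-\theta,\qquad\zeta'_x=(1-\iota_x)\sigma_x,\qquad\xi_x=s_0\zeta_x+\zeta_x'.$$
Realize the colours by attaching independent marks of law $\varrho$ to the vertices, and giving each finite cluster the mark of its lexicographically first vertex. Then these three fields depend only on the edges and marks in $\Lambda_D(x)$.

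Let $f_x\in\mathbb R$ and $f_x'\in\mathbb R^d$ be deterministic weights bounded by a constant. For a block $B$ set
$$X_B=\frac1{\theta D^2}\sum_{x\in B\cap V}(f_x\zeta_x+f'_x\cdot\zeta'_x).$$
Let $\mathcal F_B$ be generated by the edges and marks not contained in the $3D$-neighbourhood of $B$.

**Lemma 7.** *We have $\mathbb E[e^{c|X_B|}\mid\mathcal F_B]\le C$. If $\operatorname{dist}(B,\partial V)>3D$, then $|\mathbb E[X_B\mid\mathcal F_B]|\le N^{-10}$.*

*Proof.* For $x_1,\dots,x_k\in B\cap V$, let $r_i$ be the integer part of
$$\min\Big\{L,\ \operatorname{dist}(x_i,\partial V),\ \tfrac13\min_{j\ne i}|x_i-x_j|\Big\}.$$
Let $M_k$ count the $k$-tuples such that $x_i\leftrightarrow\partial\Lambda_{r_i}(x_i)$ for all $i$. Clearly $(\sum_{B\cap V}\iota_x)^k\le M_k$. Given $\omega$, the product $\prod_if'_{x_i}\cdot\zeta'_{x_i}$ has mean zero unless each $x_i$ is connected to some $x_j$ with $j\ne i$. Hence, for even $k$,
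$$\mathbb E[X_B^k\mid\mathcal F_B]\le C^k\big(1+(\theta D^2)^{-k}\,\mathbb E[M_k\mid\mathcal F_B]\big).$$
The boxes $\Lambda_{r_i}(x_i)$ are edge-disjoint. By comparison with wired boundary conditions and Lemma 2(b),
$$\mathbb E[M_k\mid\mathcal F_B]\le(C\theta)^k\sum_{x_1,\dots,x_k}\prod_{i=1}^k\Big(g(\operatorname{dist}(x_i,\partial V))+\sum_{j\ne i}g(|x_i-x_j|)\Big).$$
Since $D\ge L$,
$$\sum_{x\in B\cap V}g(\operatorname{dist}(x,\partial V))\le CD^2,\qquad\sup_y\sum_{x\in B\cap V}g(|x-y|)^2\le CD^2 .$$

Expand the product into $k^k$ terms. In each term, every index points either to $\partial V$ or to another index. Repeatedly sum out an index to which nothing points, at a cost of $CD^2$ each time. What remains is a union of cycles of lengths $j\ge2$. Such a cycle contributes the trace of the $j$th power of the matrix $(g(|x-y|))_{x,y\in B\cap V}$. This is at most the $j$th power of the Hilbert–Schmidt norm of that matrix, hence at most $(CD^2)^j$. So the even conditional moments of $X_B$ are at most $(Ck)^k$, which proves the first claim.

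For the second claim, $\zeta'_x$ has conditional mean zero. Also $\theta\le\phi(\iota_x)\le\pi(\lfloor D/2\rfloor)$. By Lemma 2(b,c), $\iota_x$ has conditional mean $\theta(1+O(\eta(D)))$, and $\eta(D)$ decays faster than any power of $N$. ∎

**Lemma 8.** *Suppose the weights are supported on blocks of total area at most $L^2H^3/(\log N)^7$. This holds in particular if the area is $O(\ell^2)$. Then $\sum_{x\in V}(f_x\zeta_x+f_x'\cdot\zeta_x')\approx0$.*

*Proof.* Let $k$ be the number of blocks. For $|t|\le c$, Lemma 7 gives
$$\mathbb E[e^{tX_B}\mid\mathcal F_B]\le\exp\big(|t|\,|\mathbb E[X_B\mid\mathcal F_B]|+Ct^2\big).$$
There are $O(n/D)$ blocks near $\partial V$, where the conditional mean is $O(1)$. Split the blocks into 64 classes according to their position modulo $8D$. Successive conditioning within a class and Hölder's inequality between classes give, after decreasing $c$,
$$\log\mathbb E\,e^{t\sum_BX_B}\le C|t|\,n/D+Ct^2k,\qquad|t|\le c .$$
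Put $s=\varepsilon\ell^2/D^2$. By (6), $s\gg n/D$. Therefore
$$\mathbb P\Big(\Big|\sum_BX_B\Big|>s\Big)\le2e^{-c\min(s,\,s^2/k)}.$$
Finally, $s\gg H$ and $s^2/k\ge c\varepsilon^2H\log N$. ∎

**Lemma 9.** *Let $f\in C_c(\mathbb R^2)$ or $f\equiv1$, and put $f_y(x)=f((x-y)/\ell)$. On $\{\mathcal E\le aH\}$, simultaneously for all $y\in\ell\mathbb Z^2$,*
$$\sum_{x\in V}(\sigma_x-\theta s_0)f_y(x)\approx\theta\int(u-s_0)f_y+\sum_{x\in V}\xi_xf_y(x).$$
*If $f\in C_c(\mathbb R^2)$, the last sum can be omitted.*

*Proof.* Only $O(N^2)$ values of $y$ matter, so we may fix $y$. Since $\sigma_x=u(x)\iota_x+\zeta'_x$,
$$\sigma_x-\theta s_0=\theta(u(x)-s_0)+\xi_x+(u(x)-s_0)\zeta_x .$$
Multiply by $f_y(x)$ and sum. By (G1), (G3) and the uniform continuity of $f$, the first term gives the stated integral up to $o(\theta\ell^2)$.

We show that the third term contributes $\approx0$. On good blocks, the weight $(u-s_0)f_y$ is one of $e^{o(H)}$ deterministic functions by (G2). Each is supported on blocks of total area $O(\ell^2)$ by (G3). So Lemma 8 and a union bound apply, coordinate by coordinate. On bad blocks use $|\zeta_x|\le\zeta_x+2\theta$, then (G1) and the same union bound.

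The last assertion follows directly from Lemma 8. ∎

## 5. Proofs of Theorem 2 and Theorem 1(a)

Take $\ell=n$, so that $H=N$. By Lemma 9, for $f\in C(Q)$, $\varepsilon>0$ and $a<\infty$,
$$\Big\{\mathcal E\le aN,\ \Big|\mu_n(f)-\int_Qu(nx)f(x)\,dx\Big|>\varepsilon\Big\}\quad\text{is negligible.}\tag9$$
The functional $I$ is half the sum of the $\hat\tau$-perimeters of the sets on which its argument takes each value of $S$. So it is lower semicontinuous. By $BV$ compactness, the sublevel sets $\mathcal K_a$ of the rate function are compact in $L^1(Q)$, and hence weakly compact.

**Upper bound.** Let $F$ be a weakly closed set disjoint from $\mathcal K_a$. There is a weak neighbourhood $\mathcal U$ of $0$ such that $\mathcal K_a+\mathcal U$ misses $F$. By Lemma 5, on $\{\mathcal E\le aN\}$ the function $u(n\,\cdot)$ is uniformly within $o(1)$ of $\mathcal K_a$ in $L^1(Q)$. By (7) and (9), $\mathbb P(\mu_n\in F)\le e^{-aN+o(N)}$.

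**Lower bound.** By [BCG], a function in $BV(Q;S)$ is an $L^1$ limit of functions with polygonal jump sets, with convergence of the interfacial energy inside $Q$. We need the approximants to equal $s_0$ near $\partial Q$. To arrange this, first shrink the given function by a factor close to 1, so that it equals $s_0$ near $\partial Q$, and then approximate it. Finally, replace the approximant by $s_0$ outside a square slightly smaller than $Q$. By Fubini's theorem, this square can be chosen so that the added jump set has length tending to zero.

It is therefore enough to consider a weak neighbourhood of $u^0dx$, where $u^0$ is polygonal and equals $s_0$ near $\partial Q$. Apply Lemma 6 to its jump set, whose $\hat\tau$-length is $I(u^0)$ by the symmetry of $\hat\tau$. For $a>I(u^0)$, the bound (7) shows that $E\cap\{\mathcal E\le aN\}$ still has probability at least $e^{-I(u^0)N+o(N)}$. Lemma 6(b) and (9) give the same lower bound for the neighbourhood. This proves Theorem 2. ∎

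For the Ising model, the McCoy–Wu formula gives $\tau(x)/(\beta-\beta_c)\to4|x|_2$, uniformly on the unit circle [Me]. Hence $\hat\tau$ is the Euclidean norm and $N\sim4n(\beta-\beta_c)$. This gives the LDP of Theorem 1(a).

By the isoperimetric theorem, the minimizers of the rate function on $\{\mu(Q)\le1-\delta\}$ correspond to the discs of area $\delta/2$ in $Q$. They satisfy $\mu=\mathsf w_\mu$. Since $\delta<\pi/2$, the infimum over the open set $\{\mu(Q)<1-\delta\}$ is the same. The closed set
$$\{\mu(Q)\le1-\delta,\ |\mu(f)-\mathsf w_\mu(f)|\ge\varepsilon\}$$
contains no minimizer. As the rate function is good, its infimum over this set is strictly larger. The exponential bound on (2) follows. ∎

## 6. Proof of Theorem 1(b)

Here $q=2$ and $n\le aL$ for a fixed $a$, so RSW applies to dual paths at scale $n$. Let $\varepsilon$ be a small constant, and let $T$ be the set of vertices of $V$ within $\varepsilon n$ of $\partial V$. Let $Z$ count the vertices joined to $\partial V$ inside $T$. By Lemma 2(a),
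$$\mathbb EZ\le Cn\sum_{r\le\varepsilon n}\pi(r)\le C\sqrt\varepsilon\,\pi(n)n^2 .$$
Let $G$ be the event that:

- $Z\le2\mathbb EZ$;
- a dual-open circuit runs around the box at distance between $\varepsilon n/3$ and $2\varepsilon n/3$ from $\partial V$;
- an open circuit does so at distance between $2\varepsilon n$ and $3\varepsilon n$.

The first two conditions are decreasing and depend only on $T$. Markov's inequality, FKG and RSW give $\mathbb P(G)\ge c_\varepsilon$.

Let $X$ count the vertices at distance at least $4\varepsilon n$ from $\partial V$ that are joined to the outermost such open circuit, with $X=0$ if there is none. Conditioning on that circuit and its exterior gives
$$\mathbb E[X\mid G]\ge(1-C\varepsilon)\pi(n)n^2.$$
By Lemma 2(a),
$$\mathbb EX^2\le\sum_{x,y\in V}\pi\big(\lfloor\tfrac13\min(|x-y|,\varepsilon n)\rfloor\big)^2\le C_\varepsilon\pi(n)^2n^4 .$$
Fix $\varepsilon$ small. By the Paley–Zygmund inequality, with probability bounded below, $G$ occurs, $X\ge0.9\,\pi(n)n^2$ and $Z\le0.1\,\pi(n)n^2$.

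On $G$, the boundary cluster has $Z$ vertices in $V$ and does not contain the open circuit. With conditional probability at least $1/4$, the cluster of this circuit has spin $-1$ and the spins of the other finite clusters have a nonpositive sum. Since $\pi(n)\ge\theta$, we obtain $\mathbb P(\mu_n(Q)\le-0.8)\ge c$.

This event is contained in the conditioning event of (2). On the other hand, $\mathsf w_{\mu}(Q)\ge1-\delta>-0.6$ for every $\mu$. So (2) fails for $f=1$. ∎

## 7. Proof of Theorem 3

### 7.1 The susceptibility

In infinite volume,
$$\mathbb E[\sigma_x\sigma_y]=(1-\kappa)\,\phi(x,y\leftrightarrow\infty)+\kappa\,\phi(x,y\leftrightarrow\infty\text{ or }x\leftrightarrow y).\tag{10}$$
By FKG and comparison of boundary conditions,
$$0\le\operatorname{Cov}(\sigma_0,\sigma_x)\le\pi(\lfloor|x|/3\rfloor)^2-\theta^2 .$$
Lemma 2(b) gives $\chi\le C\theta^2L^2$ and $\sum_x|x|\operatorname{Cov}(\sigma_0,\sigma_x)\le C\theta^2L^3$.

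For a lower bound, let $Z=\#\{x\in\Lambda_L\cap\mathbb Z^2:x\leftrightarrow\infty\}$. It vanishes on $O(0)$, which has probability at least $c$. Since $Z=\mathbb E[\sum_{\Lambda_L}\sigma_x\mid\omega]$,
$$(2L+1)^2\chi\ge\operatorname{Var}\sum_{x\in\Lambda_L}\sigma_x\ge\operatorname{Var}Z\ge c\,\theta^2L^4 .$$
Therefore, for a square $R$ of side $b\gg L$,
$$\chi\asymp\theta^2L^2,\qquad\operatorname{Var}\sum_{x\in R}\sigma_x=(1+o(1))\chi b^2.\tag{11}$$

Take $\ell=\sqrt v$. Since $w\asymp1/L$, we get $\Delta_n\asymp H^3/N^2$. Also $v\le n^2$, so (6) holds. It suffices to prove the theorem along subsequences with $L\tau\to\hat\tau$. Then $Lw\to\hat w$ and $W\to\hat W$, the corresponding objects for $\hat\tau$. Put
$$A=\frac{|\{u\ne1\}|}{v},\qquad\Xi=-\frac1{(1+\kappa)\theta v}\sum_{x\in V}\xi_x .$$
By Lemma 9, on $\{\mathcal E\le aH\}$,
$$\theta|V|-\sum_{x\in V}\sigma_x\approx(1+\kappa)\theta v\,(A+\Xi).\tag{12}$$
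We now estimate the costs of $\Xi$ and of $A$.

### 7.2 Gaussian fluctuations

**Lemma 10.** *Let $F$ be a deterministic union of $O(H)$ blocks. There is a variable $\Xi_F$, depending only on $\omega$ and the colours of the clusters that are not large, with the following properties. For each $\varepsilon>0$, the event $\{|\Xi-\Xi_F|>\varepsilon\}$ is negligible. For each $t\in\mathbb R$, uniformly in $F$ and in the edge configuration $\omega_F$ on $F$,*
$$H^{-1}\log\mathbb E[e^{tH\Xi_F}\mid\omega_F]\longrightarrow\frac{t^2}{4\hat w\Delta}.$$

*Proof.* Let $b=D\lceil(\log N)^8\rceil$. Take a periodic array of squares of side $b$, each a union of blocks, separated by corridors of width $100D$. Keep the squares $R_j\subset nQ$ at distance more than $100D$ from $F\cup\partial V$. There are $(1+o(1))n^2/b^2$ of them. Define $\Xi_F$ by restricting the sum in $\Xi$ to these squares. By (6), the omitted blocks have area at most
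$$Cn^2D/b+C(H+n/b)b^2=O\big(L^2H^3/(\log N)^8\big).$$
So Lemma 8 gives the first property.

Let $X_j=(\theta b^2)^{-1}\sum_{x\in R_j}\xi_x$. Let $\mathbb E_j$ denote expectation conditional on the edges and marks outside the $50D$-neighbourhood of $R_j$. As $X_j$ is an average of block variables, Lemma 7 and Jensen's inequality give
$$\mathbb E_je^{c|X_j|}\le C,\qquad|\mathbb E_jX_j|\le N^{-10}.$$

To compute the second moment, take $x,y\in R_j$. Let $E_1=\{\iota_x=\iota_y=1\}$ and $E_2=E_1\cup\{x\leftrightarrow y\}$. Then
$$\mathbb E_j[(\xi_x+\theta)(\xi_y+\theta)]=(1-\kappa)\mathbb P_j(E_1)+\kappa\,\mathbb P_j(E_2).$$
Both events are increasing and depend only on $\Lambda_D(x)\cup\Lambda_D(y)$. We claim that $\mathbb P_j(E_i)=(1+O(\eta(D)))\phi(E_i)$.

- If $|x-y|\le7D$, this is Lemma 2(c) with $r=8D$.
- Otherwise $E_1=E_2$. Applying Lemma 2(c) in the disjoint boxes $\Lambda_{3D}(x)$ and $\Lambda_{3D}(y)$ shows that both probabilities are $\theta^2(1+O(\eta(D)))$.

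Next, consider the increasing event that no dual circuit of diameter at least $D$ surrounds $x$ or $y$. By (4), it has $\phi$-probability at least $1-\eta(D)$. On this event, a large cluster containing $x$ or $y$ is infinite. By FKG and (10), the displayed expectation is therefore $1+O(\eta(D))$ times the infinite-volume value of $\mathbb E[\sigma_x\sigma_y]$. Summing over $x,y$ and using (11),
$$\mathbb E_jX_j^2=(1+o(1))\frac{\chi}{\theta^2b^2}+O(N^{-10})=(1+o(1))\frac{\chi}{\theta^2b^2}\asymp\frac{L^2}{b^2}.$$

For $t\neq0$ we have $tH\Xi_F=-\gamma\sum_jX_j$, where $\gamma=tHb^2/((1+\kappa)v)$. Here $N^{-2}\le|\gamma|\ll L^2/b^2$. Taylor's formula gives
$$\log\mathbb E_je^{-\gamma X_j}=(1+o(1))\frac{\gamma^2\chi}{2\theta^2b^2}.$$
By successive conditioning,
$$\log\mathbb E[e^{tH\Xi_F}\mid\omega_F]=(1+o(1))\frac{t^2H^2\chi n^2}{2(1+\kappa)^2\theta^2v^2}=(1+o(1))\frac{t^2H}{4Lw\Delta_n}.\qquad∎$$

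### 7.3 Isoperimetry

We use the Wulff theorem [FM]: a set of area $\lambda<\infty$ has $\hat\tau$-perimeter at least $\hat w\sqrt\lambda$, with equality only for translates of $\sqrt\lambda\,\hat W$.

**Lemma 11.** *If $\mathcal E/H\to\alpha<\infty$ and $A\to\lambda$ along a sequence of configurations, then $\alpha\ge\hat w\sqrt\lambda$. If equality holds, then*
$$\inf_z\big|\{u\ne1\}\,\triangle\,(z+\sqrt{\lambda v}\,W)\big|=o(v).$$

*Proof.* We use the standard concentration-compactness argument. Modify $u$ as in the proof of Lemma 5, and rescale $\{u\neq1\}$ by $1/\ell$. The resulting sets have bounded perimeter and area tending to $\lambda$. Let $a_1\ge a_2\ge\cdots$ be the areas of their intersections with the unit lattice squares. The Sobolev inequality on each square gives $\sum_i\sqrt{a_i}\le C$. Hence
$$\sum_{i>k}a_i\le C\sqrt{a_k}\le C/k .$$

Pass to a diagonal subsequence along which, for all $i$ and $j$, the displacement between the $i$th and $j$th squares is eventually constant or tends to infinity. Group squares at bounded distance from each other, and centre at one square of each group. Lemma 5 gives, along a further subsequence, limit sets $\Omega_1,\Omega_2,\dots$ whose $\hat\tau$-perimeters sum to at most $\alpha$. By the tail bound, $\sum_j|\Omega_j|=\lambda$. Thus
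$$\alpha\ge\hat w\sum_j|\Omega_j|^{1/2}\ge\hat w\sqrt\lambda .$$
If equality holds and $\lambda>0$, exactly one $\Omega_j$ has positive area, and it is a translate of $\sqrt\lambda\,\hat W$. Local convergence and convergence of areas then give convergence in $L^1$. The case $\lambda=0$ is immediate. ∎

### 7.4 Conclusion

Put $\rho_*=\hat w\min\Phi$.

**Lower bound.** Let $\lambda$ minimize $\Phi$ and let $\varepsilon>0$. Choose a convex polygon $\Pi$ close to $\sqrt\lambda\,\hat W$, with area $\lambda+3\varepsilon'$ for some $\varepsilon'\in(0,\varepsilon)$, with $\hat\tau$-perimeter at most $\hat w\sqrt\lambda+\varepsilon$, and with $\ell\Pi\subset(1-\varepsilon_0/2)nQ$. Let $E$ be the event of Lemma 6 for $\partial\Pi$. It depends on a union $F$ of $O(H)$ blocks. By Lemma 10,
$$\mathbb P(\Xi_F>1-\lambda-\varepsilon'\mid E)\ge e^{-\hat w\Delta(1-\lambda)^2H+o(H)}.$$
For $\Delta<\infty$ this is the Gärtner–Ellis theorem. For $\Delta=\infty$ we have $\lambda=1$, and the probability tends to 1 by the exponential Chebyshev inequality.

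The intersection of these two events has probability at least $e^{-(\rho_*+\varepsilon)H+o(H)}$. By (7), this remains true if we also require $\mathcal E\le aH$, with $a$ large. None of these conditions involves the colours of large clusters. So by Lemma 6(b), at a further cost $e^{-o(H)}$, we may also require $A\ge\lambda+3\varepsilon'-o(1)$. Then $A+\Xi_F\geq1+\varepsilon'$, and by (12) the event $\mathcal D$ occurs outside a negligible event. As $\varepsilon$ is arbitrary,
$$\mathbb P(\mathcal D)\ge e^{-\rho_*H+o(H)}.\tag{13}$$

**Upper bound.** Fix $\alpha,s\ge0$ and $\varepsilon>0$. If $\mathcal E\ge\alpha H$, then $\mathrm{Adm}(\mathbf z)$ occurs for one of $e^{o(H)}$ sequences $\mathbf z$ of length $\lceil\alpha H/K\rceil$. Each such event depends on a union $F$ of $O(H)$ blocks. Lemmas 3 and 10 and the exponential Chebyshev inequality give
$$\limsup H^{-1}\log\mathbb P(\mathcal E\ge\alpha H,\ \Xi\ge s+\varepsilon)\le-\alpha-\hat w\Delta s^2 .$$
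Apply this along a fine grid of values $\alpha\in[0,\rho]$, and use (7) and (12). We find that for all $\rho,\varepsilon>0$, outside an event of probability at most $e^{-\rho H+o(H)}$, the event $\mathcal D$ implies
$$\mathcal E/H+\hat w\Delta\,(1-A-\varepsilon)_+^2<\rho.\tag{14}$$

Consider any sequence of configurations satisfying (14) with $\varepsilon\to0$ and $\rho\to\rho_\infty\le\rho_*$. By (G3), we may assume $\mathcal E/H\to\alpha$ and $A\to\lambda$. By Lemma 11,
$$\rho_*\le\hat w\sqrt\lambda+\hat w\Delta(1-\lambda)_+^2\le\alpha+\hat w\Delta(1-\lambda)_+^2\le\rho_\infty .$$
So $\rho_\infty=\rho_*$, the number $\lambda$ is a minimizer of $\Phi$, and equality holds in Lemma 11. This has two consequences.

First, for any $\rho<\rho_*$ there is $\varepsilon>0$ such that (14) is eventually impossible. Hence $\mathbb P(\mathcal D)\le e^{-\rho H+o(H)}$. Together with (13) and $w\sqrt v\sim\hat wH$, this proves the first assertion of Theorem 3.

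Second, let $\Delta\ne\Delta_c$, and choose $z$ to minimize the area of $\{u\ne1\}\triangle(z+\sqrt{\lambda_\Delta v}\,W)$. For every $\varepsilon'>0$ there is $\varepsilon>0$ such that (14) with $\rho=\rho_*+\varepsilon$ eventually forces this area to be at most $\varepsilon'v$. By (13), the conditional probability given $\mathcal D$ that (14) fails is at most $e^{-\varepsilon H+o(H)}$. Since $u-1=-(1+\kappa)1_{\{u\ne1\}}$, Lemma 9 now gives the second assertion. ∎

## References

[ACC] K. Alexander, J. T. Chayes, L. Chayes, The Wulff construction and asymptotics of the finite cluster distribution for two-dimensional Bernoulli percolation, *Comm. Math. Phys.* 131 (1990).

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[BCG] A. Braides, S. Conti, A. Garroni, Density of polyhedral partitions, *Calc. Var. PDE* 56 (2017).

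[BCK] M. Biskup, L. Chayes, R. Kotecký, Critical region for droplet formation in the two-dimensional Ising model, *Comm. Math. Phys.* 242 (2003).

[BCKS] C. Borgs, J. T. Chayes, H. Kesten, J. Spencer, Uniform boundedness of critical crossing probabilities implies hyperscaling, *Random Structures Algorithms* 15 (1999).

[Bo] T. Bodineau, The Wulff construction in three and more dimensions, *Comm. Math. Phys.* 207 (1999).

[CIV] M. Campanino, D. Ioffe, Y. Velenik, Fluctuation theory of connectivities for subcritical random cluster models, *Ann. Probab.* 36 (2008).

[CM] R. Cerf, R. J. Messikh, On the 2D Ising Wulff crystal near criticality, *Ann. Probab.* 38 (2010), 102–149.

[CP] R. Cerf, Á. Pisztora, On the Wulff crystal in the Ising model, *Ann. Probab.* 28 (2000); Phase coexistence in Ising, Potts and percolation models, *Ann. Inst. H. Poincaré Probab. Statist.* 37 (2001).

[DAM] L. D'Alimonte, I. Manolescu, Near-critical Ornstein–Zernike theory for the planar random-cluster model, arXiv:2510.13648.

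[DKS] R. Dobrushin, R. Kotecký, S. Shlosman, *Wulff Construction: A Global Shape from Local Interaction*, AMS, 1992.

[DM] H. Duminil-Copin, I. Manolescu, Planar random-cluster model: scaling relations, *Forum Math. Pi* 10 (2022); arXiv:2011.15090.

[DST] H. Duminil-Copin, V. Sidoravicius, V. Tassion, Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$, *Comm. Math. Phys.* 349 (2017).

[FM] I. Fonseca, S. Müller, A uniqueness proof for the Wulff theorem, *Proc. Roy. Soc. Edinburgh A* 119 (1991).

[Gr] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[IS] D. Ioffe, R. Schonmann, Dobrushin–Kotecký–Shlosman theorem up to the critical temperature, *Comm. Math. Phys.* 199 (1998).

[Me] R. J. Messikh, The surface tension near criticality of the 2d-Ising model, arXiv:math/0610636.

[MM] I. Manolescu, M. Mohanarangan, The Wulff crystal of self-dual FK-percolation becomes round when approaching criticality, arXiv:2603.16318.
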